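\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\eps}{\varepsilon}
\def\C{\mathcal{C}}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}

\title{List Colourings Reconfigure Faster\\ than Correspondence Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex $v$ of a graph $G$ has at least $d(v)+2$ allowed
colours. Cambie, Cames van Batenburg, and Cranston proved that the
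reconfiguration graph has diameter at most $n(G)+2\mu(G)$ for list colourings,
and at most $n(G)+2\tau(G)$ for correspondence colourings, where $\mu$ is the
matching number and $\tau$ is the vertex cover number. Cames van Batenburg
recently showed that neither factor 2 can be lowered below $3/2$.
We prove that the factor 2 can be lowered for lists, but not for
correspondences. For lists, the diameter is at most $n(G)+(2-\eps)\mu(G)$ for an
absolute constant $\eps>0$, and it is also at most $\frac{59}{30}n(G)$. For
bipartite graphs we obtain the optimal factor, which is $3/2$. For
correspondences, we construct examples with diameter at least $n(G)+2\tau(G)-3$.
\end{abstract}

\section{Introduction}

How many steps are needed to turn one proper colouring of a graph into another,
if each step recolours one vertex and keeps the colouring proper? For a graph
$G$ with a list-assignment $L$, this is a question about the
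\emph{reconfiguration graph} $\C_L(G)$. Its vertices are the proper
$L$-colourings, and its edges join colourings that disagree at just one vertex.
We write $\C_k(G)$ when all lists equal $\{1,\ldots,k\}$, and $\C_{(L,H)}(G)$
for the analogous graph of a correspondence cover $(L,H)$. Definitions are
collected in Section~\ref{defs:sec}.

Lists of size $d(v)+1$ may leave $\C_L(G)$ disconnected, as cliques show. With
one more colour the situation changes. For $k\ge\Delta(G)+2$,
Jerrum~\cite{jerrum} showed that $\C_k(G)$ is connected, and
Cereceda~\cite{cereceda} bounded its diameter by $O(n\Delta)$. Cambie, Cames van
Batenburg, and Cranston~\cite{CCC} proved, whenever $|L(v)|\ge d(v)+2$ for all
$v$, that
\begin{equation}\label{old:eq}
\diam\C_L(G)\le n(G)+2\mu(G)\qquad\mbox{and}\qquad
\diam\C_{(L,H)}(G)\le n(G)+2\tau(G).
\end{equation}
They also proved that $\diam\C_L(G)\le 2n(G)-1$. They conjectured that each
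factor 2 in \eqref{old:eq} could be replaced by 1, and they closed their paper
by asking for the best factor in the list bound.

De Meyer~\cite{DM} confirmed the list conjecture for subcubic graphs and for
complete multipartite graphs. However, Cames van Batenburg~\cite{CvB} recently
disproved both conjectures. For each $t\ge2$ he found a bipartite graph with
$\mu(G)=\tau(G)=t$ and
\begin{equation}\label{lower:eq}
\diam\C_{\Delta(G)+2}(G)\ge n(G)+\tfrac32t-2.
\end{equation}
He also proved the upper bound $n(G)+\frac32\mu(G)$ for bipartite graphs in
which one part has maximum degree at most 2. To our knowledge, the constants in
\eqref{old:eq} and in the bound $2n(G)-1$ have not been improved for general
graphs, even for ordinary colourings with $\Delta(G)+2$ colours.

Our main result lowers the factor 2 for lists.

\begin{theorem}\label{main:thm}
There is an absolute constant $\eps>0$ such that
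$\diam\C_L(G)\le n(G)+(2-\eps)\mu(G)$ for every graph $G$ and every
list-assignment $L$ with $|L(v)|\ge d(v)+2$ for all $v\in V(G)$.
\end{theorem}

The proof gives $\eps=2^{-51}$, which we have not tried to optimise. It relies
on our next two results, both of which have much better constants. The first is
most useful when $G$ has a nearly perfect matching.

\begin{theorem}\label{order:thm}
If $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, then
$\diam\C_L(G)\le\frac{59}{30}n(G)$.
\end{theorem}

The second removes the degree restriction from the upper bound in~\cite{CvB}.

\begin{theorem}\label{trianglefree:thm}
If $G$ is triangle-free and $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, then
$\diam\C_L(G)\le n(G)+\frac32\tau(G)$. In particular, if $G$ is bipartite, then
$\diam\C_L(G)\le n(G)+\frac32\mu(G)$.
\end{theorem}

By \eqref{lower:eq}, Theorem~\ref{trianglefree:thm} is sharp up to an additive
constant of 2. For correspondences, in contrast, we show that the bound in
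\eqref{old:eq} is already sharp up to an additive constant of 3.

\begin{theorem}\label{corr:thm}
For each $t\ge3$ there exist a graph $G$ with $\mu(G)=\tau(G)=t$ and a
correspondence cover $(L,H)$, with $|L(v)|=d(v)+2$ for all $v$, such that
$\diam\C_{(L,H)}(G)\ge n(G)+2t-3$.
\end{theorem}

Thus the optimal factor is 2 for correspondences, is $3/2$ for lists on
bipartite graphs, and is strictly less than 2 for lists on arbitrary graphs. We
do not determine its exact value in the last case.

Section~\ref{defs:sec} introduces two operations from which we build all our
recolouring sequences. We prove Theorem~\ref{trianglefree:thm} in
Section~\ref{trianglefree:sec} and Theorem~\ref{order:thm} in
Section~\ref{order:sec}, and we use both to prove Theorem~\ref{main:thm} in
Section~\ref{main:sec}. Section~\ref{corr:sec}, which can be read on its own,
contains the construction for Theorem~\ref{corr:thm}.

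\section{Definitions, Notation, and Easy Reductions}\label{defs:sec}

We write $n(G)$, $\mu(G)$, and $\tau(G)$ for the order, matching number, and
vertex cover number of $G$. By K\H{o}nig's Theorem, $\mu(G)=\tau(G)$ when $G$ is
bipartite. An \emph{$L$-colouring} is a proper colouring that gives each vertex
$v$ a colour from $L(v)$. A \emph{correspondence cover} $(L,H)$ consists of
disjoint lists $L(v)$ and, for each edge $vw$, a matching between $L(v)$ and
$L(w)$. Matched colours \emph{conflict}, and an \emph{$(L,H)$-colouring} chooses
a colour from each list with no two in conflict. Until Section~\ref{corr:sec} we
consider only lists.

An \emph{instance} is a tuple $I=(G,L,\a,\b)$, where $|L(v)|\ge d(v)+2$ for all
$v$, and $\a$ and $\b$ are $L$-colourings. Its \emph{excess} is
\[\ex(I):=\dist(\a,\b)-n(G),\]
with distance measured in $\C_L(G)$. Interchanging $\a$ and $\b$ preserves the
excess. As in~\cite{CCC}, the \emph{colour-shift digraph} has an arc from $v$ to
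$w$ when $vw\in E(G)$ and $\b(v)=\a(w)$. Arcs, in-neighbours, and out-neighbours
always refer to this digraph.

Each vertex $w$ has two \emph{ends}: its $\a$-end lies on the colour $\a(w)$,
and its $\b$-end lies on $\b(w)$. A vertex $v$ \emph{sees} the $2d(v)$ ends of
its neighbours. Let $m_v(c)$ be the number of these that lie on $c$, and let
$L^\circ(v):=L(v)\setminus\{\a(v),\b(v)\}$. A colour $c\in L(v)$ is \emph{free}
for $v$ if $m_v(c)=0$. Note that $m_v(\a(v))$ is the in-degree of $v$ and
$m_v(\b(v))$ is its out-degree. A colour $c\in L^\circ(v)$ is \emph{lone} for
$v$ if $m_v(c)=1$. In that case we also call the end on $c$ \emph{lone at $v$},
and we say that its vertex \emph{owns} $c$.

Each of the following operations turns an instance into another instance.
\begin{itemize}
\item To \emph{$\a$-kick} $v$, replace $\a(v)$ by a colour in
$L(v)\setminus\a(N[v])$. Such a colour always exists. A \emph{$\b$-kick} is
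defined in the same way. A kick has \emph{cost} 1.
\item To \emph{park} $v$ at a free colour $c$, delete $v$ and remove $c$ from
the lists of its neighbours. The \emph{cost} is 1 if no end of $v$ lies on $c$,
is 0 if exactly one does, and is $-1$ if both do.
\end{itemize}

\begin{obs}\label{cost:obs}
If operations of total cost $r$ turn $I$ into $I'$, then $\ex(I)\le\ex(I')+r$.
\end{obs}
\begin{proof}
A kick adds one step to the start or the finish of a recolouring sequence. If
$v$ is parked at $c$, then we give $v$ the colour $c$, follow a shortest
sequence for the smaller instance, and give $v$ the colour $\b(v)$, skipping
steps that change nothing.
\end{proof}

\begin{lem}\label{count:lem}
Suppose that $v$ has no free colour. Let $o(v)$ be the number of ends seen by
$v$ that lie outside $L^\circ(v)$, and let
$h(v):=\sum_{c\in L^\circ(v)}\max\{m_v(c)-2,0\}$. Then $v$ has at least
$o(v)+h(v)\ge2$ lone colours.
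\end{lem}
\begin{proof}
Since $\a(v)$ and $\b(v)$ are not free, they are distinct and $o(v)\ge2$. If $v$
has $\ell$ lone colours, then
$h(v)-\ell=\sum_{c\in L^\circ(v)}(m_v(c)-2)=2d(v)-o(v)-2|L^\circ(v)|\le-o(v)$.
\end{proof}

Part (i) of the next lemma is the induction step behind \eqref{old:eq}
in~\cite{CCC}.

\begin{lem}\label{delete:lem}
(i) Any vertex $u$ can be deleted at cost at most 2, by kicking at most one
neighbour and then parking $u$.
(ii) If $u$ owns a lone colour of $v$, then $u$ and $v$ can both be deleted at
cost at most 3, kicking at most one vertex other than $v$.
\end{lem}
\begin{proof}
If $u$ has a free colour, then we park it there. Otherwise, by
Lemma~\ref{count:lem}, some end is lone at $u$. Kicking that end off its colour
makes the colour free. This proves (i).

For (ii), by symmetry assume that the lone colour is $c=\b(u)$. First $\a$-kick
$v$ to $c$, and then delete $u$ as in (i). Consider the kick used to delete $u$,
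if there is one. It does not move the $\a$-end of $v$, because
$c\notin L^\circ(u)$. If it is a $\b$-kick, then it avoids $c=\b(u)$. If it is
an $\a$-kick of a neighbour of $v$, then it avoids $c=\a(v)$. Also, $u$ is not
parked at $c$, since it sees an end of $v$ there. So $c$ is now free for $v$,
and we park $v$ at cost 0.
\end{proof}

\section{Proving the Optimal Bound for Triangle-Free Graphs}\label{trianglefree:sec}

Theorem~\ref{trianglefree:thm} follows from the statement below. The count of
arcs in its proof, and the move in Case~1, are adapted from the argument
in~\cite{CvB} for a part of maximum degree 2.

\begin{theorem}\label{trianglefree2:thm}
If $I$ is an instance on a triangle-free graph with a vertex cover $U$, then
$\ex(I)\le\frac32|U|$.
\end{theorem}
\begin{proof}
Take a counterexample with as few vertices as possible, and let
$W:=V(G)\setminus U$. By Observation~\ref{cost:obs}, we cannot delete a
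non-empty set containing $j$ vertices of $U$ at cost at most $3j/2$. This has
several consequences.

Every vertex has an in-neighbour and an out-neighbour, since otherwise we could
park it at no cost. No $u\in U$ has a free colour. No $u\in U$ has in-degree or
out-degree 1, since then a single kick would let us park $u$ at no further cost.
By Lemma~\ref{delete:lem}(ii), all lone colours of vertices in $U$ are owned by
vertices in $W$. Finally, no end of a vertex $w\in W$ is lone at two vertices.
Those two would be non-adjacent, so we could kick $w$ and park both, at cost 3.

Let $\ell(u)$ be the number of lone colours of $u$, and let $t(v)$ be the number
of arcs at $v$. Lemma~\ref{count:lem} gives
\[2|W|\ge\sum_{u\in U}\ell(u)\ge\sum_{u\in U}(o(u)+h(u))\ge\sum_{u\in U}t(u)
\ge\sum_{w\in W}t(w)\ge2|W|.\]
So equality holds throughout, and we conclude the following.
\begin{itemize}
\item[(a)] Every arc joins $U$ to $W$. Each $w\in W$ has a unique out-neighbour
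$w^+$ and a unique in-neighbour $w^-$.
\item[(b)] Each end of each $w\in W$ is lone at exactly one vertex.
\item[(c)] Each $u\in U$ has $\ell(u)=t(u)\ge4$ and $h(u)=0$, and every end that
it sees lies in $L(u)$.
\end{itemize}

\begin{claim}\label{pure:clm}
For each $w\in W$, the $\b$-end of $w$ is lone at $w^-$ and the $\a$-end of $w$
is lone at $w^+$.
\end{claim}
\begin{proof}
By symmetry, it suffices to consider $\b$-ends. Let $R$ be the set of vertices
in $U$ at which no $\a$-end is lone. Suppose that the $\b$-end of $w$ is lone at
some $v\ne w^-$. We first show that $w^-\in R$.

If not, then the $\a$-end of some $x\in W$ is lone at $w^-$. Here $x\neq w$,
because $\a(w)=\b(w^-)$. We $\a$-kick $v$ to $\b(w)$. This does not affect
$w^-$, which is not adjacent to $v$. Next we $\a$-kick $x$ and park $w^-$ at the
vacated colour. Now $w$ has no in-neighbour, so we park it at $\a(w)$. After
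this $\a(v)$ is free for $v$, so we park $v$ there. We have deleted $v$ and
$w^-$ at cost 3, a contradiction.

In particular, whenever the $\b$-end of $w$ is lone at a vertex of $R$, we have
$w^-\in R$. Hence $\sum_{u\in R}t(u)=\sum_{u\in R}\ell(u)$ is at most the sum of
the out-degrees of the vertices in $R$. As in-degrees are positive, $R$ is
empty. So no such $v$ exists, and the claim follows from (b).
\end{proof}

Claim~\ref{pure:clm} implies that always $w^+\ne w^-$, since
$\b(w)\notin L^\circ(w^+)$. Fix $w\in W$, and let
$Q:=N(w)\setminus\{w^+,w^-\}$. Since $|L^\circ(w)|\ge|Q|+2$, some
$z\in L^\circ(w)$ carries at most one end of a vertex in $Q$.

\textbf{Case 1: No vertex of $Q$ has an end on $z$.}
We $\a$-kick $w^-$ to $\b(w)$ and $\b$-kick $w^+$ to $\a(w)$. Both kicks are
legal by Claim~\ref{pure:clm}. Now all ends of $w^+$ and $w^-$ lie in
$\{\a(w),\b(w)\}$, so we can park $w$ at $z$. We then park $w^-$ and $w^+$, at
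cost 0, at the colours to which they were kicked. The total cost is 3, a
contradiction.

\textbf{Case 2: Some $y\in Q$ has an end on $z$.}
By symmetry, assume that $z=\b(y)$. Let $c:=\a(w)$. By (a) and (c), we have
$c\in L^\circ(y)$. Since $c$ is not lone for $y$ and $h(y)=0$, the vertex $y$
sees exactly two ends on $c$. One belongs to $w$, and the other belongs to some
$x\ne w$. We will get rid of $x$ by deleting one vertex $a$ of $U$.

If $x\in U$, then let $a:=x$. If $x\in W$, then let $a$ be the vertex $x^+$ or
$x^-$ for which $x$ owns the lone colour $c$. In both cases
$a\notin\{y,w^+,w^-\}$. In the first case, this holds because $a$ is adjacent to
$y$ and $G$ is triangle-free. In the second, it holds because $c$ is not lone
for $y$ or $w^-$, while the owner of $c$ at $w^+$ is $w$.

By (c), the vertex $a$ has a lone colour $e\notin\{\a(w),\b(w),z\}$. Its owner
$x'$ differs from $w$ and from $x$. Kick $x'$ off $e$, and park $a$ at $e$. By
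Claim~\ref{pure:clm}, the end of $x'$ that was not kicked now lies on a free
colour, so we park $x'$ there. Likewise, if $x\in W$, then we park $x$ at its
end other than $c$. So far the cost is 2.

These operations leave $\b(w)$ in $L(w^-)$, leave $c$ in $L(w^+)$ and $L(y)$,
and leave $z$ in $L(w)$. For the parking of $a$, this follows from the choice of
$e$. The other parked vertices are not adjacent to $w$, and each was parked at
one of its original ends. But $w^-$ saw only $w$ on $\b(w)$, and $w^+$ saw only
$w$ on $c$, and $y$ saw only $w$ and $x$ on $c$.

Now $c$ is lone for $y$, and we $\b$-kick $y$ to $c$. This does not affect $w^+$
or $w^-$, and it removes the only end of $Q$ from $z$. So we delete $w$, $w^+$,
and $w^-$ at cost 3, as in Case~1. Finally, we park $y$ at $c$, at cost 0. We
have deleted four vertices of $U$ at cost 6, a contradiction.
\end{proof}

\section{Proving the Bound in Terms of the Order}\label{order:sec}

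In this section all kicks are $\a$-kicks. A colour $c\in L(v)$ is
\emph{crowded} for $v$ if at least two neighbours $w$ of $v$ have $\b(w)=c$. Let
$g(v)$ be $|L(v)|-d(v)$ minus the number of crowded colours. So at least $g(v)$
colours in $L(v)\setminus\a(N(v))$ are uncrowded. Neither $\a$-kicks nor
parkings can decrease $g(v)$ or create a crowded colour. Let
\[R:=\{v:\a(v)\mbox{ is crowded for }v\}\qquad\mbox{and}\qquad B:=\{v:g(v)\le0\}.\]
Thus $R$ consists of the vertices with in-degree at least 2. We first handle
instances in which these two sets are small.

\begin{lem}\label{finish:lem}
Every instance satisfies $\ex(I)\le\Phi(I)$, where
$\Phi(I):=\frac12n(G)+\frac12|R|+\frac32|B|$.
\end{lem}
\begin{proof}
We use induction on $n(G)$. It suffices to delete at least one vertex, at a cost
no larger than the resulting decrease in $\Phi$. Note that $B$ never grows, and
that a vertex can enter $R$ only by being kicked. We may assume that no vertex
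can be parked at cost 0 or less, so all in-degrees and out-degrees are positive.

\textbf{Case 1: Some $v\in R$ cannot be kicked to an uncrowded colour.}
Now $v\in B$. Moreover, $v$ has no free colour and no $\b$-end is lone at $v$.
By Lemma~\ref{count:lem}, the $\a$-end of some $x$ is lone at $v$. Kick $x$ and
park $v$. This costs 2, and $\Phi$ decreases by at least $\frac52-\frac12$.

\textbf{Case 2: $R\neq\emptyset$, and each vertex of $R$ can be kicked to an
uncrowded colour.}
Let $Q$ be the set of vertices whose out-neighbours all lie in $R$. Each vertex
outside $R$ has only one in-neighbour, so $|Q|\ge|R|$. Hence, for some colour
$c$, the set $Q_c:=Q\cap\b^{-1}(c)$ is non-empty and at least as large as
$R_c:=R\cap\a^{-1}(c)$. Kick each vertex of the independent set $R_c$ to an
uncrowded colour, and park each vertex of $Q_c$ at $c$. This costs $|R_c|$, and
$\Phi$ decreases by at least $\frac12|R_c|+\frac12|Q_c|$.

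\textbf{Case 3: $R=\emptyset$.}
The colour-shift digraph is a disjoint union of directed cycles. Label one of
them $v_1,\ldots,v_s$, so that $\b(v_i)=\a(v_{i-1})$ with indices modulo $s$. We
park $v_1,\ldots,v_s$ in this order, each at its colour under $\b$. When we
reach $v_i$, with $i<s$, its only possible out-neighbour is $v_s$. If $v_s$ is
an out-neighbour, then we kick $v_s$ first. Such a kick avoids
$\a(v_i)=\b(v_{i+1})$, because $v_i$ is adjacent to $v_s$ and is still present.
So we never kick for two consecutive values of $i$, and the cost is at most
$\floor{s/2}$. Meanwhile $\Phi$ decreases by at least $s/2$.
\end{proof}

To \emph{process} a colour $c$, we kick each vertex $v$ with $\a(v)=c\ne\b(v)$,
to an uncrowded colour if possible, and then park at $c$ each vertex $v$ with
$\b(v)=c$. This is the step used in~\cite{CCC} to prove the bound $2n(G)-1$. We
now show that processing a random set of colours makes $R$ and $B$ small. In our
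present notation, Theorem~\ref{order:thm} reads as follows.

\begin{theorem}\label{order2:thm}
Every instance satisfies $\ex(I)\le\frac{29}{30}n(G)$.
\end{theorem}
\begin{proof}
Give the colours independent uniform times in $[0,1]$. Process those with time
at most $7/8$ in increasing order of time, making all choices by a fixed rule,
and then apply Lemma~\ref{finish:lem}. We bound the expected contribution of a
vertex $v$.

Given the history, the next colour to be processed is uniform among the
unprocessed colours. So, at each step, $v$ is no more likely to be kicked than
to be parked. Hence the expected number of kicks of $v$ is at most the
probability that $v$ is parked, which is $7/8$.

Now condition on $\b(v)$ being unprocessed. Call a colour \emph{heavy} if it is
initially crowded for $v$, and let $f$ be the number of heavy colours. The
number $X$ of unprocessed heavy colours is binomial with parameters $f$ and
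$1/8$. Processing a heavy colour removes at least two neighbours of $v$ and one
colour of $L(v)$, which was crowded. So, once $j$ heavy colours have been
processed, $g(v)\ge2-f+2j$.

Thus $v$ finishes in $B$ only if $X-(f-X)\ge2$. Consider a walk on the integers
that starts at 0, and steps up with probability $1/8$ and down otherwise. It
ever reaches 2 with probability $(1/7)^2$. So $\Pr(v\in B)\le1/49$.

Next we show that $\Pr(v\in R)\le3/8$. This is clear if $f\le1$, so assume that
$r:=\floor{f/2}\ge1$. If $X<r$, then at some step the $(f-r)$th heavy colour is
processed. From then on $g(v)\ge2$, so every later kick takes $v$ to an
uncrowded colour. Hence $v$ finishes in $R$ only if its colour just after that
step is one of the $X$ heavy colours that are never processed. Given $X$ and the
history up to that step, these form a uniformly random $X$-subset of the $r$
remaining heavy colours. So $\Pr(v\in R\mid X)\le X/r$, and this inequality is
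trivial when $X\ge r$. Therefore $\Pr(v\in R)\le f/(8r)\le3/8$.

Summing over all vertices gives
\[\ex(I)\le\left(\frac78+\frac18\left(\frac12+\frac12\cdot\frac38+
\frac32\cdot\frac1{49}\right)\right)n(G)\le\frac{29}{30}n(G).\qedhere\]
\end{proof}

For Theorem~\ref{main:thm} we need a version that is rounded down when $n(G)$ is
odd.

\begin{cor}\label{floor:cor}
Every instance satisfies $\ex(I)\le\left(2-\frac1{30}\right)\floor{n(G)/2}$.
\end{cor}
\begin{proof}
Let $n:=n(G)$. The case $n=1$ is trivial, and Theorem~\ref{order2:thm} suffices
when $n$ is even or $n\ge59$. For the remaining values it is enough to show that
$\ex(I)\le n-2$ whenever $n\ge3$, which we do by induction. If $n=3$, then we
use Lemma~\ref{finish:lem} for the triangle, where $R=B=\emptyset$, and we use
Theorem~\ref{trianglefree2:thm} otherwise.

For $n\ge4$, process a colour $c\in\b(V(G))$ with $|\a^{-1}(c)|\le|\b^{-1}(c)|$.
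The cost is at most the number of vertices deleted, so we are done by induction
if at least three vertices remain. Otherwise, the total cost is at most
$2\le n-2$. Indeed, if no edge remains, then we made at most two kicks and can
finish at no cost. If an edge remains, then we made at most one kick and can
finish at cost 1, by Theorem~\ref{trianglefree2:thm}.
\end{proof}

\section{Proving the Main Result for Lists}\label{main:sec}

Most of this section is devoted to the analogue of Theorem~\ref{main:thm} for
vertex covers.

\begin{theorem}\label{cover:thm}
If $I$ is an instance with a vertex cover $U$, then $\ex(I)\le(2-\eps_0)|U|$,
where $\eps_0:=2^{-45}$.
\end{theorem}

The idea is to delete most of $U$ while keeping all other vertices. A typical
survivor in $U$ then has far more neighbours outside $U$ than inside it. Most of
these neighbours are cheap to move, and this lets us park many survivors at cost
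1 rather than 2.

From now on each instance comes with a vertex cover $U$, from which we drop
vertices as they are deleted. Let $W:=V(G)\setminus U$ and
$d_U(u):=|N(u)\cap U|$. The \emph{saving} of an instance is
$s(I):=2|U|-\ex(I)$. If we reach $I'$ by deleting $j$ vertices of $U$ at cost at
most $2j-r$, then $s(I)\ge s(I')+r$. By Lemma~\ref{delete:lem}(i), every
instance has $s(I)\ge0$.

\subsection{Reduced Instances}

The following four \emph{shortcuts} each save at least 1.
\begin{itemize}
\item[(S1)] If a vertex of $U$ has a free colour, park it.
\item[(S2)] If a vertex of $U$ has a lone colour owned by a vertex of $U$,
delete both using Lemma~\ref{delete:lem}(ii).
\item[(S3)] If an end of a vertex in $W$ is lone at two non-adjacent vertices,
kick that end and park both of them.
\item[(S4)] Suppose that (S1) and (S2) do not apply. Suppose also that $u,y\in U$
are adjacent, that $\a(y),\b(y)\in L^\circ(u)$, and that on each of these two
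colours $u$ sees exactly two ends, both from $U$. Delete $y$ by kicking a vertex
of $W$ and parking $y$ at a colour of $L^\circ(y)$. The kicked end lands on at
most one of $\a(y)$ and $\b(y)$. So one of them is now lone for $u$, with its
owner in $U$. Apply (S2). This deletes three vertices at cost at most 5.
\end{itemize}
No shortcut deletes a vertex of $W$, and each deletes or kicks at most four
vertices of $U$. An instance is \emph{reduced} if no shortcut applies.

For $u\in U$, a neighbour $w\in W$ is \emph{plain} if no arc joins it to $u$. It
is \emph{neutral} at $u$ if an arc joins it to $u$ and it owns a lone colour of
$u$.

\begin{lem}\label{reduced:lem}
In a reduced instance, suppose that $u\in U$ has $M$ plain neighbours. Then
(i) $d_U(u)\le8M$, and (ii) at most $3M$ neighbours of $u$ in $W$ are not
neutral at $u$. Further, (iii) each $w\in W$ is neutral at no more than two
vertices.
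\end{lem}
\begin{proof}
Suppose that $u$ has $\nu$ neutral neighbours, and $\lambda$ neighbours in $W$
that are neither plain nor neutral. Each of these $\nu+\lambda$ vertices has an
end in $\{\a(u),\b(u)\}$. Let $o_U$ be the number of ends of neighbours in $U$
that lie outside $L^\circ(u)$. By (S2), the vertex $u$ has at most $2M+\nu$ lone
colours. By (S1) and Lemma~\ref{count:lem}, it has at least
$\nu+\lambda+o_U+h(u)$. Hence
\[\lambda+o_U+h(u)\le2M,\]
which implies (ii).

By (S2) and (S4), each neighbour $y\in U$ has an end of one of three kinds. The
end lies outside $L^\circ(u)$; or it lies on a colour $c\in L^\circ(u)$ with
$m_u(c)\ge3$; or it shares a colour $c\in L^\circ(u)$ with exactly one other
end, which comes from $W$. There are at most $o_U$, $3h(u)$, and $2M+\lambda$
ends of these respective kinds. So $d_U(u)\le3(\lambda+o_U+h(u))+2M\le8M$.

For (iii), if $w$ is neutral at two out-neighbours, then its $\a$-end is lone at
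both. They have the same colour under $\a$, so they are non-adjacent, and (S3)
applies. The same holds for in-neighbours.
\end{proof}

The next lemma lets us shrink $U$ to nearly any subset we like.

\begin{lem}\label{thin:lem}
For every instance $I$ and every $A\subseteq U$, there is a reduced instance
$I'$, induced on $A'\cup W$ for some $A'\subseteq A$, such that $s(I')\le s(I)$
and $|A'|\ge|A|-4s(I)$. It arises from $I$ by operations that kick no vertex of
$A'$ and at most $|U|$ vertices of $W$.
\end{lem}
\begin{proof}
Repeat the following for as long as possible. If a shortcut applies, use it.
Otherwise, choose a remaining vertex of $U$ that lies outside $A$ or has been
kicked, and delete it by Lemma~\ref{delete:lem}(i). In the latter case the
instance is reduced, so the kick is made in $W$. We use at most $s(I)$
shortcuts, and we lose a vertex of $A$ only if a shortcut deletes or kicks it.
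Each step makes at most as many kicks in $W$ as it makes deletions in $U$.
\end{proof}

\subsection{Finishing the Proof}

\begin{proof}[Proof of Theorem~\ref{cover:thm}]
Let $I$ be a counterexample with $m:=|U|$ minimum, so $s(I)<\eps_0m$. A shortcut
saves at least $1\ge3\eps_0$ and deletes at most three vertices, so $I$ is
reduced. Throughout the proof, $d_U(u)$ is measured in $I$.

\textbf{Step 1: Making the degrees into $W$ dominate.}
Suppose that at least $m/2$ vertices $u\in U$ have $d_U(u)\le2^{36}$. These
contain an independent set $J$ with $|J|\ge2^{-38}m$. Delete $U\setminus J$ at
cost at most 2 per vertex. What remains is bipartite, so
Theorem~\ref{trianglefree2:thm} gives $s(I)\ge|J|/2>\eps_0m$, a contradiction.

So more than $m/2$ vertices $u\in U$ have $d_U(u)>2^{36}$. Following
Lov\'asz~\cite{lovasz}, partition them into $2^{28}$ parts so that as few edges
as possible lie inside parts. Each vertex $u$ has at most $2^{-28}d_U(u)$
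neighbours in its own part. Let $A$ be a largest part, and let $a:=|A|$. Then
$m\le2^{29}a$, so
\begin{equation}\label{saving:eq}
s(I)<2^{-16}a.
\end{equation}
Apply Lemma~\ref{thin:lem} to $A$, obtaining an instance $I_1$ with cover $A_1$.

By Lemma~\ref{reduced:lem}(i), each $u\in A_1$ has at least $d_U(u)/8>2^{33}$
plain neighbours in $I$. Such a neighbour can be neutral at $u$ in $I_1$ only if
it was kicked. By Lemma~\ref{reduced:lem}(iii), this happens for at most $2m$
pairs of vertices. So there are at most $2m/2^{32}\le a/4$ vertices $u\in A_1$
for which it happens to more than half of the plain neighbours. Let $A_2$
consist of the other vertices of $A_1$. By \eqref{saving:eq}, we have
$|A_2|\ge a/2$.

For $u\in A_2$, let $M(u)$ be its number of plain neighbours in $I_1$. For the
rest of the proof, ``plain'' refers to $I_1$. Lemma~\ref{reduced:lem}(ii) gives
$M(u)\ge d_U(u)/48$. Hence
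\begin{equation}\label{rich:eq}
M(u)\ge2^{30}\qquad\mbox{and}\qquad|N(u)\cap A|\le2^{-22}M(u)
\qquad\mbox{for all }u\in A_2.
\end{equation}

\textbf{Step 2: Making most neighbours cheap to move.}
Form a set $T$ by including each colour independently with probability $1/32$.
Let $A_3$ be the set of vertices $u\in A_2$ such that, in $I_1$, both ends of
$u$ lie in $T$ and at most $M(u)/8$ plain neighbours of $u$ have an end in $T$.
The first condition holds with probability $2^{-10}$. No end of a plain
neighbour lies on $\a(u)$ or $\b(u)$. So, given the first condition, Markov's
inequality shows that the second holds with probability at least $1/2$. We can
therefore fix $T$ with $|A_3|\ge2^{-11}|A_2|\ge2^{-12}a$.

Apply Lemma~\ref{thin:lem} to $I_1$ and $A_3$, obtaining an instance $I_2$ with
cover $A_4$. By \eqref{saving:eq}, we have $|A_4|\ge2^{-13}a$. Let $S$ consist
of the vertices of $W$ that were kicked in passing from $I_1$ to $I_2$, together
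with those whose two ends lie on the same colour in $I_2$. A vertex of the
latter type can be parked at cost $-1$, so there are at most $s(I_2)$ of them.
Thus $|S|\le2a$.

Let $F$ be the set of vertices in $W\setminus S$ with no end in $T$. All ends of
vertices in $A_4$ lie in $T$. So each vertex of $F$ can be parked at either of
its two ends, at cost 0. Moreover, all neighbours in $F$ of a vertex $u\in A_4$
are plain.

Now work in $I_2$. For $u\in A_4$, let $P(u)$ be the set of colours in
$L^\circ(u)$ on which $u$ sees no ends from outside $S\cup F$. Suppose that $u$
has $d'$ neighbours in $A_4$, and $q$ neighbours in $W$ that are not plain. Then
$|L^\circ(u)|\ge d'+q+M(u)$. The neighbours outside $S\cup F$ have at most
$2d'+q+M(u)/4$ ends in $L^\circ(u)$. So \eqref{rich:eq} gives
\[|P(u)|\ge\tfrac34M(u)-d'\ge\tfrac12M(u).\]

\textbf{Step 3: Parking many vertices at cost 1.}
Examine the colours in a fixed order, and \emph{select} each independently with
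probability $p:=2^{-18}$. When a colour $c$ is selected, do the following.
\begin{enumerate}
\item Park each remaining vertex of $F$ that has an end on $c$ at its other end.
\item Kick off $c$ every end of a vertex in $S$ that lies on $c$.
\item While $c$ is free for some remaining vertex of $A_4$, park such a vertex
at $c$.
\end{enumerate}
An end is kicked with probability $p$ when its colour is examined, and its
colour can be examined again only after a kick. So the expected number of kicks
is at most $2|S|p/(1-p)\le2^{-15}a$.

Fix $u\in A_4$, and write $M:=M(u)$. If a colour $c\in P(u)$ is selected, then
$u$ sees no end on $c$ after the first two items above. So $u$ is parked by the
end of this round, unless one of its neighbours has been parked at $c$. Such a
neighbour either lies in $A_4$, or is a vertex of $F$ with both of its ends on
selected colours. Let $X$ be the number of selected colours in $P(u)$, and let
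$Y$ be the number of neighbours in $F$ with both ends on selected colours. Each
neighbour is parked at only one colour, so $u$ is parked whenever $X>d'+Y$.

By \eqref{rich:eq}, we have $d'\le pM/16$. The variable $X$ is binomial with
mean at least $pM/2\ge2^{11}$, so Chebyshev's inequality gives
$\Pr(X<pM/4)\le2^{-9}$. The mean of $Y$ is at most $p^2M$, so
$\Pr(Y>pM/8)\le8p$. Hence $u$ is parked with probability at least $1/2$.

Each parked vertex of $A_4$ saves at least 1, and each kick costs 1. Taking
expectations, we get
\[s(I)\ge s(I_2)\ge\tfrac12|A_4|-2^{-15}a\ge2^{-15}a,\]
which contradicts \eqref{saving:eq}.
\end{proof}

To pass from vertex covers to matchings, we use the Tutte--Berge
formula~\cite{LP}. It states that every graph $G$ has a vertex set $A$ such that
$\mu(G)=|A|+\sum_K\floor{n(K)/2}$, where $K$ ranges over the components of
$G-A$.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
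Fix an instance $I$ on $G$ and a set $A$ as above. Let $\mu:=\mu(G)$ and
$b:=\mu-|A|$. If we delete $A$ by Lemma~\ref{delete:lem}(i), and apply
Corollary~\ref{floor:cor} to each remaining component, then we get
\[\ex(I)\le2|A|+\left(2-\tfrac1{30}\right)b=2\mu-\tfrac1{30}b.\]
Each component $K$ has a vertex cover of size $n(K)-1\le2\floor{n(K)/2}$. So
$\tau(G)\le|A|+2b=\mu+b$, and Theorem~\ref{cover:thm} gives
\[\ex(I)\le(2-\eps_0)\mu+2b.\]
Adding 60 times the first inequality to the second yields
$\ex(I)\le(2-\eps_0/61)\mu\le(2-2^{-51})\mu$.
\end{proof}

\section{Proving the Lower Bound for Correspondences}\label{corr:sec}

As in the proof of \eqref{lower:eq} in~\cite{CvB}, we arrange that a vertex of
the cover can rarely be recoloured exactly twice unless a neighbour is
recoloured more than once. In that construction, one such neighbour can serve
two vertices. We make the cover a clique, so that it can serve only one.

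\begin{proof}[Proof of Theorem~\ref{corr:thm}]
Let $[k]:=\{1,\ldots,k\}$. Start with a clique $U$ on $t$ vertices. Add an
independent set $W$, completely joined to $U$, whose vertices are the tuples
$(u,b,i,j)$ with $u,b\in U$ distinct, $i\in[t+1]$, and $j\in[t]$. Attach two
pendent vertices to each vertex of $U$. The resulting graph $G$ has
$\mu(G)=\tau(G)=t$.

Each vertex $x$ has distinct colours $\a(x)$ and $\b(x)$ in its list. For
$v\in U$, the other colours are $c_{v,w}$, for $w\in W$, and $z_{v,i}$, for
$i\in[t+1]$. So $|L(v)|=|W|+t+3=d(v)+2$. Each vertex $x\notin U$ gets $d(x)$
further colours that conflict with nothing.

If $x$ is pendent at $v$, then $\a(x)$ conflicts with $\b(v)$, and $\b(x)$
conflicts with $\a(v)$. For distinct $v,v'\in U$ and each $w\in W$, the colours
$c_{v,w}$ and $c_{v',w}$ conflict. For $w=(u,b,i,j)$ and $v\in U$, the conflicts
on the edge $vw$ are as follows.
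\[\begin{array}{l|ccc}
 & v=u & v=b & v\notin\{u,b\}\\ \hline
\a(w)\mbox{ conflicts with} & c_{v,w} & \b(v) & c_{v,w}\\
\b(w)\mbox{ conflicts with} & z_{v,i} & c_{v,w} & \a(v)
\end{array}\]
The conflicts on each edge form a matching, and both $\a$ and $\b$ are
$(L,H)$-colourings.

Consider any recolouring sequence from $\a$ to $\b$. Every vertex is recoloured
at least once. Let $K$ be the set of vertices in $W$ recoloured more than once,
and let $U_2$ be the set of vertices in $U$ recoloured exactly twice. If
$v\in U$ is recoloured only once, then both of its pendent vertices are
recoloured at least twice. So the sequence has length at least
$n(G)+2t-|U_2|+|K|$, and it suffices to show that $|U_2|\le|K|+3$. We may assume
that $|K|<t$. Then for all $u$, $b$, and $i$ there is some $j$ with
$(u,b,i,j)\notin K$.

For $v\in U$, let $f(v)$ and $\ell(v)$ be the times of its first and last
recolourings. For $w=(u,b,i,j)\notin K$, let $\theta(w)$ be the time of its only
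recolouring. The table gives
\begin{equation}\label{time:eq}
\theta(w)<\ell(b)\qquad\mbox{and}\qquad f(v)<\theta(w)\quad\mbox{for all }
v\in U\setminus\{u,b\}.
\end{equation}
Since $t\ge3$, it follows that $f(v)<\ell(v')$ for all distinct $v,v'\in U$. So
any two vertices of $U_2$ hold their intermediate colours at a common time. We
classify the vertices $v\in U_2$ by their intermediate colours.

First suppose that $v$ uses $c_{v,w}$ with $w\in K$. No two vertices can do this
with the same $w$, so there are at most $|K|$ such vertices.

Next suppose that $v$ uses $c_{v,w}$ with $w=(u,b,i,j)\notin K$. If $v=b$, then
the conflict with $\b(w)$ forces $\theta(w)>\ell(v)$, contrary to
\eqref{time:eq}. So $v\ne b$, and the conflict with $\a(w)$ forces
$\theta(w)<f(v)$. By \eqref{time:eq}, we have $v=u$, and $f(v)>f(v')$ for all
$v'\in U\setminus\{u,b\}$. Thus $v$ has one of the two largest values of $f$.

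Finally, suppose that $v$ uses $z_{v,i}$. For each $b\ne v$, pick
$w=(v,b,i,j)\notin K$. The conflict with $\b(w)$ and \eqref{time:eq} give
$\ell(v)<\theta(w)<\ell(b)$. Thus $v$ has the smallest value of $\ell$.

Altogether $|U_2|\le|K|+2+1$, as required.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{main:thm} and~\ref{corr:thm} separate the two models, even on
graphs with $\mu(G)=\tau(G)$. Step~2 in the proof of Theorem~\ref{cover:thm}
shows where the difference arises. With lists, all out-neighbours of a vertex
share one colour under $\a$, so deleting whole colour classes from $U$ releases
most vertices of $W$. In Section~\ref{corr:sec}, each vertex of $W$ must instead
wait for all but two vertices of a clique.

\subsection{Open Problems}

The best factor in the list bound lies between $3/2$ and $2-2^{-51}$. In view of
Theorem~\ref{trianglefree:thm}, we expect the lower value to be correct, but we
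have been unable to prove or disprove this.

\begin{question}\label{threehalves:q}
If $|L(v)|\ge d(v)+2$ for all $v\in V(G)$, must
$\diam\C_L(G)\le n(G)+\frac32\mu(G)$?
\end{question}

Two consequences of a positive answer seem to be natural first targets.
\begin{enumerate}
\item The bound $n(G)+\frac32\tau(G)$ for all graphs. The difficulty is that one
end can be lone at many pairwise adjacent vertices, only one of which can use
its colour.
\item The bound $\frac74n(G)$ for all graphs. The best constant in
Theorem~\ref{order:thm} exceeds $3/2$, by the regular examples in~\cite{CvB}, but
it may well be smaller than $7/4$.
\end{enumerate}

\begin{thebibliography}{9}
\bibitem{CCC} S.~Cambie, W.~Cames van Batenburg, and D.~W. Cranston.
Optimally reconfiguring list and correspondence colourings.
\emph{European J. Combin.} 115:103798, 2024. arXiv:2204.07928.

\bibitem{CvB} W.~Cames van Batenburg.
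Large diameter for $(\Delta+2)$-colouring reconfiguration.
arXiv:2611.17022, 2026.

\bibitem{cereceda} L.~Cereceda.
\emph{Mixing graph colourings}. PhD thesis, London School of Economics, 2007.

\bibitem{DM} L.~De Meyer.
Optimal list recoloring of subcubic graphs and complete multipartite graphs.
arXiv:2501.03748, 2025.

\bibitem{jerrum} M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a
low-degree graph. \emph{Random Structures Algorithms} 7:157--165, 1995.

\bibitem{lovasz} L.~Lov\'asz.
On decomposition of graphs. \emph{Studia Sci. Math. Hungar.} 1:237--238, 1966.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}. North-Holland, 1986.
\end{thebibliography}

\end{document}
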